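# The Hungarian construction for regression quantiles by repeated median splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Portnoy (2012) coupled the regression quantile process, interpolated along a dyadic grid, with a Gaussian process to within $(\log n)^{5/2}/\sqrt n$. A short, self-contained proof is given here. The sample is split by a median regression, each half is split again, and so on. Given the earlier splits, each new one is a median regression on independent observations, so a single normal approximation serves throughout. The argument also removes the grid and the Cramér-type condition on the design, and it lowers the error to $(\log n)^2/\sqrt n$.

*AMS subject classifications.* Primary 62E20; secondary 60F17.

*Keywords.* Regression quantiles, strong approximation, Hungarian construction.

## 1. Introduction

Let $Y_1,\dots,Y_n$ be independent, with densities $f_i$ and distribution functions $F_i$. Suppose that
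$$F_i^{-1}(\tau)=x_i'\beta(\tau),\qquad 0<\tau<1,$$
for fixed vectors $x_i\in\mathbb R^p$, with $p$ fixed. The regression quantile $\hat\beta(\tau)$ of Koenker and Bassett (1978) is any minimizer of $\sum\rho_\tau(Y_i-x_i'b)$, where $\rho_\tau(u)=u(\tau-1\{u<0\})$. Put
$$B_n(\tau)=\sqrt n\,\bigl(\hat\beta(\tau)-\beta(\tau)\bigr).$$

The Bahadur representation approximates $B_n$ only to order $n^{-1/4}$; see Franguridi, Gafarov and Wüthrich (2020) for a refined version. For sample quantiles, the work of Komlós, Major and Tusnády (1975) leads to a Gaussian coupling with error $(\log n)/\sqrt n$ [Csörgő and Révész (1978)]. The regression analogue is Theorem 2 of Portnoy (2012), whose proof is the only one I know of. It rests on a joint density approximation for two nearby regression quantiles. This requires binomial and trinomial expansions, a Cramér-type condition on the design, and control of a covariance matrix that tends to singularity.

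The aim here is to avoid joint densities altogether. A regression quantile depends on the observations off its hyperplane only through the signs of their residuals. Hence the observations between two fitted hyperplanes are conditionally independent, and the fit halfway between is essentially their median regression. Only this one median regression has to be approximated. A small Gaussian linear term added to its objective replaces the Cramér condition, and the symmetry of the median makes the cubic term of the expansion negligible.

Several tools are borrowed. The dyadic scheme is that of Komlós, Major and Tusnády. The finite-sample density is that of Koenker and Bassett. Portnoy used it together with the Cauchy–Binet formula, a smoothing variable and the coordinatewise quantile transform [Rosenblatt (1952), Einmahl (1989)]. Exponential tilting is classical [Daniels (1954)]. Random shifts of the gradient condition appear in Parzen, Wei and Ying (1994) and Chaudhuri, Monteleoni and Sarwate (2011). Portnoy and Koenker (1997) set aside the observations outside a band to speed up computation. The union bound in Lemma 1 is the sample compression argument [Floyd and Warmuth (1995)]. No strong approximation or local limit theorem is assumed.

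Section 2 notes two consequences, and Section 3 states the result. Section 4 collects the elementary ingredients. Section 5 treats one split, and Section 6 iterates it.

## 2. Implications for applications

**Remark 1.** For a unit vector $a$, the Gaussian variable that approximates $a'B_n(\tau)$ in Theorem 1 has a bounded density. The normal approximation to the distribution function of $a'B_n(\tau)$ therefore has error $O((\log n)^2/\sqrt n)$. This holds conditionally on the design and uniformly over central $\tau$.

**Remark 2.** The design need not resemble a sample from a smooth distribution. In particular, Theorem 1 covers indicator variables and factorial designs, for which the characteristic function of the gradient is periodic.

## 3. Conditions, main theorem and remarks

Define
$$H_n=\frac1n\sum_{i=1}^n x_ix_i',\qquad G_n(\tau)=\frac1n\sum_{i=1}^n f_i\bigl(x_i'\beta(\tau)\bigr)x_ix_i'.$$
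The following are assumed for every $\varepsilon>0$.

**Condition X.** The $\|x_i\|$ are bounded. For large $n$, the eigenvalues of $H_n$ and $G_n(\tau)$ are bounded away from zero, uniformly in $\varepsilon\le\tau\le1-\varepsilon$.

**Condition F.** Both $f_i$ and the derivative of $\log f_i$ are bounded on $\{y:\varepsilon\le F_i(y)\le1-\varepsilon\}$, uniformly in $i$.

**Theorem 1.** *Assume Conditions X and F, and fix $\varepsilon>0$ and $d\ge2$. On an extension of the probability space there are standard $p$-dimensional Brownian bridges $W_n$ such that $Z_n(\tau)=G_n(\tau)^{-1}H_n^{1/2}W_n(\tau)$ satisfies*
$$\sup_{\varepsilon\le\tau\le1-\varepsilon}\|B_n(\tau)-Z_n(\tau)\|\le C\,\frac{(\log n)^2}{\sqrt n}$$
*with probability $1-O(n^{-d})$, for a constant $C$. In particular, by the Borel–Cantelli lemma, the supremum is almost surely $O((\log n)^2/\sqrt n)$.*

Some remarks relate this to Portnoy (2012).

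(1) His Theorem 2 compares piecewise linear interpolants along the dyadic rationals with denominator below $n^b$, $b<1$. The difference of the interpolants is a convex combination of differences at grid points. So Theorem 1, applied with $\varepsilon/2$, gives that result with a smaller error. For $\tau_1\le\tau_2$, the covariance of $Z_n$ is
$$\tau_1(1-\tau_2)\,G_n(\tau_1)^{-1}H_nG_n(\tau_2)^{-1},$$
which is the covariance structure assigned to $B_n$ in his Section 7. His bivariate density theorem is neither used nor reproved here.

(2) The exact covariance of $B_n$ need not exist. If $E\|B_n(\tau)\|^4$ is uniformly bounded by a power of $n$, it too can be matched on the grid. For large $d$, the difference $R=B_n-Z_n$ then has $E\|R(\tau)\|^2=O((\log n)^4/n)$. Choose $R^*$ so that $(Z_n,R^*)$ is centered Gaussian on the grid, with the covariance of $(Z_n,R)$. Then $Z_n+R^*$ has the covariance of $B_n$. A Gaussian union bound shows that $\max\|R^*\|=O((\log n)^{5/2}/\sqrt n)$ almost surely, which is Portnoy's rate.

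(3) Condition X follows from his Condition X2, and his Condition X1 is not needed. The upper bound on $f_i$ is not listed in his Condition F. It is tacit in the Taylor expansions of his Section 5, and it cannot be omitted.

To see this, let $x_i=(1,z_i)'$ and let $Y_i$ be uniform on $[-z_i/2,z_i/2]$. Take $z_i=1/k$ if $i=k^2$, and otherwise $z_i=1$ or $1/2$ according to the parity of $i$. Then X2 holds and $\log f_i$ is constant on its support. But the limit of $n^{-1/2}\sum x_i(F_i(x_i'\delta/\sqrt n)-\frac12)$ is nonlinear in $\delta$. The convexity argument of Knight (1998) then gives $B_n(1/2)$ a nonnormal limit.

## 4. Ingredients and outline of proof

By rescaling, assume $\|x_i\|\le1$. Assume also that $\varepsilon$ is a power of $1/2$. Write $T=[\varepsilon,1-\varepsilon]$, $L=\log n$ and $\bar x=n^{-1}\sum x_i$.

Throughout, $n$ is large. The positive constants $c,C$, and those in $O(\cdot)$, depend only on $p,\varepsilon,d$ and the bounds assumed. *With high probability* means with probability $1-O(n^{-d-1})$. Define
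$$\Psi(b)=\sum_{i=1}^n x_iF_i(x_i'b),\qquad \hat\Psi(b)=\sum_{i=1}^n x_i1\{Y_i<x_i'b\}.$$

The plan is to construct fits $\tilde\beta(\tau)$ at dyadic $\tau$ for which $\hat\Psi(\tilde\beta(\tau))-\tau n\bar x$ is nearly zero and $\Psi(\tilde\beta(\tau))-\tau n\bar x$ is nearly Gaussian. The first property ties $\tilde\beta$ to $\hat\beta$, and the second ties it to $Z_n$.

**Ingredient 1: smoothness.** Let $g_i(\tau)=f_i(x_i'\beta(\tau))$, and work on $[\varepsilon/2,1-\varepsilon/2]$. The derivative of $g_i$ is a value of the derivative of $\log f_i$. Hence $g_i$, $G_n$ and $G_n^{-1}$ are uniformly Lipschitz.

Differentiating the model gives $x_i'\dot\beta(\tau)=1/g_i(\tau)$, and so $G_n(\tau)\dot\beta(\tau)=\bar x$. Thus $\dot\beta$ is bounded and $g_i\ge c$. Since $f_i$ is also bounded above, there is $c_0>0$ such that, for $\tau\in T$ and $\|\delta\|\le2c_0$,
$$c\le f_i\bigl(x_i'(\beta(\tau)+\delta)\bigr)\le C,\qquad F_i\bigl(x_i'(\beta(\tau)+\delta)\bigr)=\tau+g_i(\tau)x_i'\delta+O(\|\delta\|^2).\tag{4.1}$$

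Let $\|b-\beta(\tau)\|\le c_0$, let $a$ be arbitrary, and put $\nu=n\min(\|a-b\|,1)$. Then
$$c\nu\le\|\Psi(a)-\Psi(b)\|\le\sum_i|F_i(x_i'a)-F_i(x_i'b)|\le C\nu.\tag{4.2}$$
The lower bound holds because, for a unit vector $v$, the function $u\mapsto v'\Psi(b+uv)$ is nondecreasing and has derivative at least $cn$ on $[0,c_0]$.

Consequently, for $\tau\in T$ and $w=O(\sqrt L)$,
$$\begin{gathered}\Psi(b)-\tau n\bar x=(nH_n)^{1/2}w+O(L^2)\quad\text{implies}\\ \sqrt n\,(b-\beta(\tau))=G_n(\tau)^{-1}H_n^{1/2}w+O(L^2/\sqrt n).\end{gathered}\tag{4.3}$$
Indeed, (4.2) gives $b-\beta(\tau)=O(\sqrt{L/n})$. By (4.1), $\Psi(b)-\tau n\bar x$ then equals $nG_n(\tau)(b-\beta(\tau))+O(L)$.

**Ingredient 2: elemental fits.** For a set $J$ of $p$ indices, let $X_J$ have rows $x_i'$, $i\in J$. When $X_J$ is nonsingular, call $b_J=X_J^{-1}Y_J$ an *elemental fit*.

Almost surely, no hyperplane $y=x'b$ contains more than $p$ observations. If $\sum\rho_\tau(Y_i-x_i'b)$ plus a linear function of $b$ is coercive, its minimizers form a polytope whose vertices are elemental fits. The bound in Theorem 1 is convex in $\hat\beta(\tau)$, so we may take $\hat\beta(\tau)$ to be elemental. Its gradient condition gives
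$$\hat\Psi(\hat\beta(\tau))=\tau n\bar x+O(1).\tag{4.4}$$

**Lemma 1.** *Consider at most $n^{4p}$ systems of weights $w_i$ (of fixed dimension) and intervals $A_i$. Suppose that each system is a function of a specified set of at most $3p$ observations. Put $\pi_i=\int_{A_i}f_i$. With high probability, every system satisfies*
$$\Bigl\|\sum_i w_i\bigl(1\{Y_i\in A_i\}-\pi_i\bigr)\Bigr\|\le C\max_i\|w_i\|\Bigl(\sqrt{L\textstyle\sum_i\pi_i}+L\Bigr).$$

*Proof.* Condition on the specified observations, whose own terms total at most $3p\max\|w_i\|$. The other terms are independent and centered. By Bernstein's inequality, a sum of independent centered variables bounded by $1$, with total variance at most $v$, exceeds $\sqrt{2vu}+u$ in absolute value with probability at most $2e^{-u}$. Apply this to each coordinate with $u=(4p+d+1)L$, and take a union bound. ∎

The lemma uses only the independence of the responses. It will be applied to systems determined by at most three elemental fits.

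**Ingredient 3: the quantile transform.** Let $\varphi$ be the standard normal density, and $\Phi$ the univariate normal distribution function.

**Lemma 2.** *Let $U$ take values in $\mathbb R^p\cup\{\infty\}$. Suppose that on a set $B\subset\mathbb R^p$ it has a density $q$ with $|\log(q/\varphi)|\le\eta$, and that $\alpha=P(U\notin B)+\int_{B^c}\varphi\le1/2$. From $U$ and independent auxiliary variables one can construct a standard normal vector $\zeta$ with*
$$P\{\|U-\zeta\|>C(\eta+\alpha)\}\le2\alpha.$$

*Proof.* The function $q1_B+\varphi1_{B^c}$ has integral within $\alpha$ of $1$. Normalize it to a density $q^*$. Then $|\log(q^*/\varphi)|\le\eta^*:=\eta+2\alpha$ everywhere. Also, $q^*$ shares mass at least $(1-\alpha)/(1+\alpha)$ with the law of $U$. The maximal coupling therefore gives $U^*$ with density $q^*$ and $P(U^*\ne U)\le2\alpha$.

Let $Q_k$ be the conditional distribution function of $U_k^*$ given the earlier coordinates. The variables $\zeta_k=\Phi^{-1}(Q_k(U_k^*))$ are independent standard normals. The marginals of $q^*$ inherit the bound $\eta^*$, so the log odds of $Q_k$ and of $\Phi$ differ by at most $2\eta^*$. The log odds of $\Phi$ has derivative $\varphi/(\Phi(1-\Phi))\ge c$. Hence $|\zeta_k-U_k^*|\le C\eta^*$. ∎

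**Ingredient 4: Lévy's construction.** A dyadic rational $\tau=k2^{-j}\in(0,1)$, with $k$ odd, has *level* $j$ and *parents* $s=\tau-2^{-j}$ and $t=\tau+2^{-j}$. Write $h=t-s$ and
$$D_\tau g=g(\tau)-\tfrac12\bigl(g(s)+g(t)\bigr).$$
If $g(0)=g(1)=0$ and $\|Dg\|\le u$ at $\tau$ and at all its ancestors in $(0,1)$, then $\|g(\tau)\|\le ju$, by induction on $j$.

Independent standard normal vectors $\zeta_\tau$ define a standard Brownian bridge $W$ through $D_\tau W=\frac12\sqrt h\,\zeta_\tau$. With high probability,
$$\|W(u)-W(v)\|\le C\sqrt{\gamma L}\qquad\text{whenever } |u-v|\le\gamma\text{ and } 1/n\le\gamma\le1.\tag{4.5}$$
To see this, note that with high probability $\|\zeta_\tau\|\le C\sqrt{L+j}$ at every level $j$. Level $j$ then contributes at most $C\sqrt{L+j}\,\min(2^{-j/2},\gamma2^{j/2})$ to the increment, and these bounds sum to $O(\sqrt{\gamma L})$.

## 5. Normal approximation for a single split

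Let $0<h\le1$, and put
$$N=nh,\qquad\lambda=\sqrt{L/N}.$$
Suppose that $N\ge L^3$, so that $\lambda\le1/L$. In this section the $Y_i$, $i\in I\subset\{1,\dots,n\}$, are independent with distribution functions $\tilde F_i$ and densities $\tilde f_i$. Define
$$m(b)=\sum_{i\in I}x_i\bigl(\tilde F_i(x_i'b)-\tfrac12\bigr),\qquad\Sigma=\tfrac14\sum_{i\in I}x_ix_i'.$$
Assume the following.

* **(a)** $|I|\le CN$, and the eigenvalues of $\Sigma$ are at least $cN$.
* **(b)** There is $b_0$ with $\tilde F_i(x_i'b_0)=\frac12+O(\lambda)$ for all $i\in I$.
* **(c)** On the ball $\|b-b_0\|\le ch$, each $\tilde f_i(x_i'b)$ is continuous and lies between $c/h$ and $C/h$.

Let $\xi$ be an independent centered normal vector whose covariance is $4(p+1)L$ times the identity. Consider the objective
$$\tfrac12\sum_{i\in I}|Y_i-x_i'b|+\xi'b.$$
An elemental fit $b_J$, $J\subset I$, minimizes it exactly when
$$\xi+\sum_{i\in I\setminus J}x_i\bigl(1\{Y_i<x_i'b_J\}-\tfrac12\bigr)\in X_J'\,[-\tfrac12,\tfrac12]^p.\tag{5.1}$$
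Since $\xi$ has a density, the left side almost surely avoids the boundary of the right side. Thus (5.1) makes $b_J$ the unique minimizer, and it holds for at most one $J$. If there is such a $J$, call it the *basis* and put $\tilde b=b_J$.

**Theorem 2.** *Under (a)–(c), a standard normal vector $\zeta$ can be constructed from $\tilde b$ and independent auxiliary variables so that, with high probability, $\tilde b$ exists and*
$$\sum_{i\in I}x_i\bigl(1\{Y_i<x_i'\tilde b\}-\tfrac12\bigr)=O(L),\tag{5.2}$$
$$\tilde b-b_0=O(h\lambda),\qquad\zeta=O(\sqrt L),\qquad m(\tilde b)=\Sigma^{1/2}\zeta+O(L).\tag{5.3}$$

*Proof.* (i) *Localization.* With high probability, $\|\xi\|\le CL$. The objective is then coercive, because $\sum_I|x_i'v|\ge4v'\Sigma v\ge cN$ for unit vectors $v$. So $\tilde b$ exists, and (5.1) gives (5.2). By Lemma 1, $m(\tilde b)=O(\sqrt{NL})$ with high probability.

Put $U=\Sigma^{-1/2}m(\tilde b)$, with $U=\infty$ if $\tilde b$ does not exist. Let $B$ be the open ball about $0$ of radius a large multiple of $\sqrt L$. The quantity $\alpha$ of Lemma 2 is then $O(n^{-d-1})$.

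Fix $y\in\Sigma^{1/2}B$. Both $y$ and $m(b_0)$ are $O(N\lambda)=O(nh\lambda)$. The map $m-y$ is the gradient of a convex function whose Hessian is at least $cn$ on $\|b-b_0\|\le ch$. Since $\lambda\to0$, this function is strictly increasing along rays from $b_0$ beyond distance $Ch\lambda$. Hence $m(b)=y$ has exactly one solution $b$, and it satisfies
$$b-b_0=O(h\lambda),\qquad e_i:=2\tilde F_i(x_i'b)-1=O(\lambda).\tag{5.4}$$

(ii) *The density of $m(\tilde b)$.* For this $b$, let $q_J$ be the density of
$$S=\xi+\sum_{i\in I\setminus J}x_i\bigl(1\{Y_i<x_i'b\}-\tfrac12\bigr)+\sum_{i\in J}x_iv_i,$$
where the $v_i$ are independent and uniform on $[-\frac12,\frac12]$. The fit $b_J$ has density $|\det X_J|\prod_{i\in J}\tilde f_i(x_i'b)$ at $b$. Given $b_J=b$, the event (5.1) has probability $|\det X_J|\,q_J(0)$. So the density of $\tilde b$ at $b$ is
$$\sum_J\mu_J\,q_J(0),\qquad\mu_J=(\det X_J)^2\prod_{i\in J}\tilde f_i(x_i'b).$$
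By the Cauchy–Binet formula,
$$\sum_J\mu_J=\det\sum_{i\in I}\tilde f_i(x_i'b)\,x_ix_i',$$
which is the Jacobian determinant of $m$ at $b$. Therefore *the density of $m(\tilde b)$ at $y$ is a weighted average of the numbers $q_J(0)$.*

(iii) *Evaluation of $q_J(0)$.* Let $M(z)=Ee^{z'S}$ for complex $z$, and put $\eta=L^2/N\le1/L$. Suppose that $z=O(\lambda)$, and write $a_i=x_i'z/2$. By (5.4), an index $i\notin J$ contributes to $M(z)$ the factor
$$\cosh a_i+e_i\sinh a_i=\exp\{e_ia_i+\tfrac12a_i^2+O(\lambda^4)\}.$$
For $i\in J$, both the actual factor and the right side above are $\exp O(\lambda^2)$. The factor from $\xi$ is $\exp O(L\lambda^2)$. Since $N\lambda^4=L\lambda^2=\eta$,
$$M(z)=\exp\{y'z+\tfrac12z'\Sigma z+O(\eta)\}.\tag{5.5}$$

Take $\theta=-\Sigma^{-1}y=O(\lambda)$. Fourier inversion of $e^{\theta's}q_J(s)$ gives
$$q_J(0)=(2\pi)^{-p}M(\theta)\int\phi(\omega)\,d\omega,\qquad\phi(\omega)=M(\theta+\mathrm i\omega)/M(\theta).$$
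By (5.5), $M(\theta)=\exp\{-\frac12y'\Sigma^{-1}y+O(\eta)\}$. For any fixed $C'$, (5.5) also gives
$$\phi(\omega)=\exp\{-\tfrac12\omega'\Sigma\omega+O(\eta)\}\qquad\text{for }\|\omega\|\le C'\lambda.$$

To treat larger $\omega$, note that $\phi$ is the characteristic function of $S$ under exponential tilting. The tilted summands are still independent, the indicators have success probabilities in $[\frac14,\frac34]$, and $\xi$ is normal with unchanged covariance. The characteristic function of such an indicator has modulus at most $e^{-cu^2}$ at $|u|\le1$. Hence, by (a),
$$|\phi(\omega)|\le e^{-cN\|\omega\|^2}\ \text{ for }\|\omega\|\le1,\qquad|\phi(\omega)|\le e^{-2(p+1)L\|\omega\|^2}\ \text{ for all }\omega.$$

For $C'$ large, the integral of $|\phi|$ over $\|\omega\|>C'\lambda$ is therefore $O(n^{-p-1})$. The same is true of $e^{-\omega'\Sigma\omega/2}$. This error is $O(\eta(\det\Sigma)^{-1/2})$, because $\det\Sigma\le n^p$ and $\eta\ge1/n$. Thus $q_J(0)$ is the $\mathcal N(0,\Sigma)$ density at $y$ times $1+O(\eta)$, uniformly in $J$ and $y$.

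(iv) *Coupling.* By (ii) and (iii), $U$ has density $\varphi\cdot(1+O(\eta))$ on $B$. Lemma 2 gives $\zeta$ such that, with high probability, $U\in B$ and $U-\zeta=O(\eta)$. Since $\sqrt N\,\eta\le L$, this and (5.4) prove (5.3). ∎

## 6. The Hungarian construction

*Proof of Theorem 1.* Three constants $A$, $A'$ and $K\ge1$ will be chosen in step (iii), in that order. No constant before step (iv) depends on $K$.

Let $\ell$ be the largest integer with $n2^{-\ell}\ge KL^3$. Let $\mathcal D$ be the set of dyadic rationals in $T$ of level at most $\ell$. The parents of $\tau\in\mathcal D$ lie in $\mathcal D\cup\{0,1\}$, and $h\ge2\varepsilon$ if a parent is $0$ or $1$.

(i) *The splits.* We define fits $\tilde\beta(\tau)$, $\tau\in\mathcal D$, one at a time in order of increasing level. Write
$$\delta(\tau)=\tilde\beta(\tau)-\beta(\tau),\qquad u_i(\tau)=F_i(x_i'\tilde\beta(\tau)).$$
At the endpoints use the conventions $x_i'\tilde\beta(0)=-\infty$, $x_i'\tilde\beta(1)=+\infty$ and $\delta(0)=\delta(1)=0$.

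At the step for $\tau$, with parents $s<t$, let $N=nh$ and $\lambda=\sqrt{L/N}$ as before. Put
$$I=\{i:x_i'\tilde\beta(s)<Y_i<x_i'\tilde\beta(t)\},\qquad\pi_i=u_i(t)-u_i(s).$$
Call the step *regular* if
$$\|\delta(s)\|,\ \|\delta(t)\|\le A\sqrt{L/n},\qquad\|\delta(t)-\delta(s)\|\le Ah\lambda,\tag{6.1}$$
$$|I|\le3N,\qquad\Bigl\|\sum_{i\in I}x_ix_i'-NH_n\Bigr\|\le A'\sqrt{NL}.\tag{6.2}$$

If the step is not regular, stop. Otherwise draw a fresh $\xi$, and let $\tilde\beta(\tau)$ be the fit $\tilde b$ of Section 5 for the observations in $I$. Stop after this step unless $\tilde b$ exists and
$$x_i'\tilde\beta(s)<x_i'\tilde b<x_i'\tilde\beta(t)\qquad\text{for all }i\le n.\tag{6.3}$$
Thus, while the construction runs, the fits are ordered at every design point.

(ii) *The conditional law of a split.* Let the *history* before a step consist of the auxiliary variables already used, the earlier bases with their responses, and the signs of all residuals from the earlier fits. The history determines $I$ and whether the step is regular.

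Given the history, the $Y_i$, $i\in I$, are independent, and $Y_i$ has density $f_i/\pi_i$ on $(x_i'\tilde\beta(s),x_i'\tilde\beta(t))$. To see this, fix the auxiliary variables, a candidate list of bases, and the responses in those bases. This fixes the candidate fits. By (5.1), whether the construction selects these bases depends on the remaining responses only through their residual signs. Prescribing those signs confines each remaining response to an interval, so the conditioning event is a product of intervals. Since the fits are ordered, the interval for $i\in I$ is the one stated.

Now put $b_0=\beta(\tau)+\delta(s)$. Under (6.1), for all $i\le n$,
$$\pi_i=h\bigl(1+O(\lambda)\bigr),\qquad F_i(x_i'b_0)-u_i(s)=\tfrac12h\bigl(1+O(\lambda)\bigr).\tag{6.4}$$
If $s,t\in T$, this follows from (4.1) and the Lipschitz property of $g_i$, the error being $O(h\lambda+h\sqrt{L/n}+L/n)=O(h\lambda)$. Otherwise $h\ge2\varepsilon$, and the cruder error $O(\sqrt{L/n})$ suffices.

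By (4.1) and (6.4), there is $c>0$ such that every $b$ with $\|b-b_0\|\le ch$ satisfies (6.3) in place of $\tilde b$. On this ball, $f_i(x_i'b)/\pi_i$ is continuous and of exact order $1/h$. So at a regular step the conditional law satisfies (a)–(c).

Let $\zeta_\tau$ be the vector that Theorem 2 then provides. It is given by explicit formulas in the conditional law, so it is measurable. It is standard normal given the history, and it is determined by the next history. Assign fresh standard normal vectors to all dyadic rationals that receive none in this way. The $\zeta_\tau$ are then independent, and they define the bridge $W=W_n$.

There are at most $n$ steps. Hence, with probability $1-O(n^{-d})$, all of the following hold:

* (5.2) and (5.3) hold at every regular step that is reached;
* $W$ satisfies (4.5);
* the bound of Lemma 1 holds for the original sample and the systems used below, each of which is indexed by at most three elemental or infinite fits.

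The rest of the argument is deterministic on this event.

(iii) *The induction.* Define
$$V(r)=\Psi(\tilde\beta(r))-rn\bar x,\qquad\hat V(r)=\hat\Psi(\tilde\beta(r))-rn\bar x.$$
Both vanish at $r=0$ and $r=1$. We show that every step is regular and satisfies (6.3), and that
$$D_\tau\hat V=O(L),\qquad D_\tau V=(nH_n)^{1/2}D_\tau W+O(L).\tag{6.5}$$

Suppose this is true of all steps before $\tau$. There are $O(L)$ levels, so by Ingredient 4 every earlier $r$ satisfies
$$\hat V(r)=O(L^2),\qquad V(r)=(nH_n)^{1/2}W(r)+O(L^2).\tag{6.6}$$
By (4.3), it follows that $\|\sqrt n\,\delta(r)-Z_n(r)\|\le C_1L^2/\sqrt n$ for a constant $C_1$.

Set $Z_n(0)=Z_n(1)=0$. By (4.5) and the Lipschitz property of $G_n^{-1}$,
$$\|Z_n(s)\|,\ \|Z_n(t)\|\le A_0\sqrt L,\qquad\|Z_n(t)-Z_n(s)\|\le A_0\sqrt{hL},$$
where $A_0$ does not depend on $A$, $A'$ or $K$. Take $A=A_0+1$. Then (6.1) holds provided that $2C_1L^2/\sqrt n\le\sqrt{hL}$, which is so if $K\ge4C_1^2$.

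Hence (6.4) holds. Lemma 1, with the intervals that define $I$ and with weights $1$ and $x_ix_i'$, now gives (6.2) for a constant $A'$ determined by $A$. The constant $C_1$ depends on $A$ and $A'$ but not on $K$, so these choices are consistent. The step is therefore regular, and (5.3) gives (6.3).

It remains to prove (6.5). By (6.3), an index outside $I$ contributes nothing to $D_\tau\hat V$, unless it is one of the at most $p$ observations on the hyperplane of $\tilde\beta(s)$. The indices in $I$ contribute the sum in (5.2). Thus $D_\tau\hat V=O(L)$.

Next put $\kappa_i=(u_i(\tau)-u_i(s))/\pi_i-\frac12$. By (5.3) and (6.4), $\kappa_i=O(\lambda)$ for all $i\le n$. Moreover,
$$D_\tau V=\sum_{i=1}^nx_i\kappa_i\,\pi_i,\qquad m(\tilde b)=\sum_{i=1}^nx_i\kappa_i\,1\{i\in I\}.$$
By Lemma 1 with weights $x_i\kappa_i$, these two sums differ by $O(\lambda\sqrt{NL})=O(L)$.

The matrix square root is Lipschitz on matrices whose eigenvalues are bounded away from zero. So (6.2) gives $\Sigma^{1/2}=\frac12(NH_n)^{1/2}+O(\sqrt L)$. By (5.3),
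$$D_\tau V=\tfrac12(NH_n)^{1/2}\zeta_\tau+O(L)=(nH_n)^{1/2}D_\tau W+O(L).$$
This completes the induction. In particular, (6.6) holds throughout $\mathcal D$.

(iv) *Return to $\hat\beta$.* Given $\tau\in T$, choose $r\in\mathcal D$ with $|\tau-r|\le2^{-\ell}=O(L^3/n)$. Put $a=\hat\beta(\tau)$, $b=\tilde\beta(r)$ and $\nu=n\min(\|a-b\|,1)$. By (4.4) and (6.6),
$$\hat\Psi(a)-\hat\Psi(b)=(\tau-r)n\bar x+O(L^2).$$

Both fits are elemental, and $\|b-\beta(r)\|\le c_0$ by (6.6) and (4.3). Apply Lemma 1 with weights $\pm x_i$ and the intervals between $x_i'a$ and $x_i'b$. With the upper bound in (4.2), this gives
$$\Psi(a)-\Psi(b)=(\tau-r)n\bar x+O\bigl(L^2+\sqrt{\nu L}\bigr).$$
The lower bound in (4.2) now shows that $\nu=O(L^3+\sqrt{\nu L})$, and so $\nu=O(L^3)$. Therefore, by (6.6) and (4.5),
$$\Psi(\hat\beta(\tau))-\tau n\bar x=V(r)+O(L^2)=(nH_n)^{1/2}W(\tau)+O(L^2).$$
By (4.3), $B_n(\tau)=Z_n(\tau)+O(L^2/\sqrt n)$, uniformly in $\tau\in T$. ∎
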